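# Néel order in the spin-1/2 square-lattice antiferromagnet with frustration and at positive temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Néel order in the spin-1/2 square-lattice antiferromagnet was recently proved by a bootstrap computation, for nearest-neighbor XXZ exchange, zero temperature and finitely many anisotropies $\Delta$. We extend this result in two directions. First, the ground state stays ordered under every sufficiently small reflection-positive plaquette interaction, including a frustrating exchange $J_2$. Second, arbitrarily weak easy-axis anisotropy gives long-range order at all temperatures $T\le c/\ln[1/(\Delta-1)]$, with or without weak frustration. The logarithm is optimal. The proof rests on an infrared bound valid in every state of low free energy, and on a strict inequality that ties the exchange anisotropy to the direction of order. The only computer-assisted input is the known bound at the Heisenberg point.

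***Introduction***—Long-range order in a two-dimensional quantum antiferromagnet is a statement about arbitrarily long wavelengths. Such modes cost almost no energy, so order at one point of the phase diagram does not by itself imply order nearby. Temperature makes this plain, since the isotropic model is disordered at every $T>0$ [1].

Infrared bounds [2,3] established ground-state order on the square lattice for $S\ge1$ [4,5]. Chadha, Wang, Nosov, Scheer and Khalaf [6] settled $S=1/2$ with a certified bootstrap, at a finite set of $\Delta\in[0,2]$ including $\Delta=1$. They noted that each certificate extends in principle to a narrow interval of $\Delta$. Mishra and Senthilkumar [7] showed that the bound at $\Delta=1$ holds in every energy-minimizing state, and transferred it to the Hubbard model at strong coupling. On the square lattice, both works concern $T=0$.

At $T>0$, Fröhlich and Lieb [8] proved order when the easy-axis anisotropy exceeds a spin-dependent threshold. Simulations indicate that no threshold is needed for $S=1/2$ [9], but we know of no proof. The $J_1$–$J_2$ and $J$–$Q$ models are known to be reflection positive (see Ref. [10] and references therein). We likewise know of no proof that they order at $S=1/2$.

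In this Letter we prove Néel order for weak frustration, and for arbitrarily weak easy-axis anisotropy up to $T\sim1/\ln[1/(\Delta-1)]$. The proof has three steps: (i) an infrared bound for arbitrary states, (ii) a rotation argument showing that states close to equilibrium order along the easy axis, and (iii) a Peierls argument on large boxes. Step (iii) follows the scheme of Ref. [8]. Local spin measurements and exponential tilts were used for a related purpose in Ref. [7].

***The model***—Let $\Lambda$ be an even $L\times L$ torus with $N=L^2$ sites and spin-1/2 operators $\mathbf S_i=(X_i,Y_i,Z_i)$. Put $H_\Delta=\sum_{\langle ij\rangle}(X_iX_j+Y_iY_j+\Delta Z_iZ_j)$.

We consider $H=H_1+\sum_\square V_\square$, where the $V_\square$ are translates of one Hermitian plaquette operator of norm at most 1. For a bond-centered mirror $i\mapsto\bar i$, let $\Theta$ be the antilinear automorphism with $\Theta(\mathbf S_i)=-\mathbf S_{\bar i}$. We call $H$ *admissible* if, for every such mirror,
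$$H-\tfrac12H_1=H_{\rm left}+\Theta(H_{\rm left})-\sum_kO_k\Theta(O_k),\tag{1}$$
with $H_{\rm left}$ and the $O_k$ supported in the left half.

An admissible $H$ is of *XXZ type* $(\delta,v)$ if $H-H_{1+\delta}$ is a sum of SU(2)-invariant plaquette terms of norm at most $v$. The main example is
$$H=H_\Delta+J_2\sum_{\langle\langle ij\rangle\rangle}\mathbf S_i\cdot\mathbf S_j-J_Q\sum_\square(P_{12}P_{34}+P_{14}P_{23}),\qquad P_{ij}=\tfrac14-\mathbf S_i\cdot\mathbf S_j .\tag{2}$$
It is of XXZ type for $|\Delta-1|\le\frac14$, $|J_2|\le\frac18$ and $0\le J_Q\le\frac14$ (End Matter).

Let $\boldsymbol\tau_i=(-1)^{i_1+i_2}\mathbf S_i$ be the staggered spin. We write $\mathbf m_B$ for its average over a set $B$, and $\mathbf m_r(i)$ for its average over the $r\times r$ box with corner $i$. The Néel order parameter is $\langle|\mathbf m_\Lambda|^2\rangle$.

A state $\rho$ with entropy $\mathcal S(\rho)$ has free energy $F(\rho)=\operatorname{Tr}\rho H-T\mathcal S(\rho)$. Its excess free energy per site is
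$$\epsilon(\rho)=[F(\rho)-\min F]/N\ge0 .$$
The letter $C$ denotes absolute constants, $\beta=1/T$, and "avg" denotes a spatial average.

***The Heisenberg input***—Call a periodic state on $\mathbb Z^2$ a *minimizer* if its $H_1$ energy per site equals the ground-state value $e_0$.

Corollary 1.3 of Ref. [7], which rests on the certificate of Ref. [6], concerns translation-invariant minimizers averaged over spin rotations, lattice symmetries and time reversal. It states that the spectral measure of $\omega(X_0X_i)$ has weight at least $7.6\times10^{-4}$ at $(\pi,\pi)$. This averaging does not change the $(\pi,\pi)$ weight of $\omega(\mathbf S_0\cdot\mathbf S_i)$, and that weight is a lower bound for $\omega(|\mathbf m_r|^2)$. Hence every translation-invariant minimizer satisfies
$$\omega(|\mathbf m_r|^2)\ \ge\ m_0^2:=2.28\times10^{-3}\qquad\text{for all }r.\tag{3}$$

We also use Gaussian domination [2,3] in variational form. Let $K$ be the lattice Laplacian, with eigenvalues $\lambda_k=4-2\cos k_1-2\cos k_2$. For admissible $H$, any state $\rho$, any component $\alpha$ and any real $f$ of zero mean,
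$$F(\rho)-\min F\ \ge\ (f,\langle\tau^\alpha\rangle_\rho)-(f,K^{-1}f).\tag{4}$$

***Generalizing the infrared bound***—Equation (4) controls only the mean of $\boldsymbol\tau$. To control fluctuations, we first measure them and then let $f$ depend on the outcome.

Let $u_a$ be real orthonormal functions on $\Lambda$, and let $\phi_a=(u_a,\tau^\alpha)$ for one fixed $\alpha$. Measure these commuting operators with resolutions $\sigma_a$, using the Kraus operators
$$M_y=\prod_a(2\pi\sigma_a^2)^{-1/4}e^{-(y_a-\phi_a)^2/4\sigma_a^2}.$$
The outcome $y_a$ is $\phi_a$ plus independent Gaussian noise of variance $\sigma_a^2$. Let $\rho_y$ be the conditional state and $\mathbb E$ the average over outcomes.

**Lemma 1.** *The state $\mathbb E\rho_y$ is the average of $\rho$ conjugated by $e^{i\sum_a\xi_a\phi_a}$, with independent centered Gaussians $\xi_a$ of variance $1/4\sigma_a^2$. Moreover,*
$$\mathbb EF(\rho_y)\le F(\rho)+\sum_a\Big[\frac C{\sigma_a^2}+\frac T2\ln\Big(1+\frac{\langle\phi_a^2\rangle_\rho}{\sigma_a^2}\Big)\Big].\tag{5}$$

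The proof is in the End Matter. Define $\hat\tau_k^\alpha=N^{-1/2}\sum_je^{ik\cdot j}\tau_j^\alpha$ and $S_\rho(k)=\sum_\alpha\langle\hat\tau^\alpha_k\hat\tau^\alpha_{-k}\rangle_\rho$.

**Lemma 2.** *For admissible $H$, every state $\rho$ and every $\kappa>0$,*
$$\frac1N\sum_{0<|k|\le\kappa}\lambda_kS_\rho(k)\le C\,[\epsilon(\rho)+\kappa^3+T\kappa^2].\tag{6}$$

*Proof.* Take the $u_a$ to be the real Fourier modes with $0<|k|\le\kappa$. There are at most $CN\kappa^2$ of them. Apply Eq. (4) to $\rho_y$ with $f=\frac12\sum_a\lambda_ay_au_a$. Since $\mathbb E[y_a\langle\phi_a\rangle_{\rho_y}]=\langle\phi_a^2\rangle_\rho$ and $\mathbb Ey_a^2=\langle\phi_a^2\rangle_\rho+\sigma_a^2$,
$$\mathbb EF(\rho_y)-\min F\ge\tfrac14\sum_a\lambda_a\big(\langle\phi_a^2\rangle_\rho-\sigma_a^2\big).$$
Choose $\sigma_a^2=\lambda_a^{-1/2}+4T/\lambda_a$. By $\ln(1+x)\le x$, the logarithmic term in Eq. (5) is at most $\lambda_a\langle\phi_a^2\rangle_\rho/8$. Therefore
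$$\tfrac18\sum_a\lambda_a\langle\phi_a^2\rangle_\rho\le N\epsilon(\rho)+\sum_a\big(C\sqrt{\lambda_a}+T\big).$$
Use $\lambda_a\le\kappa^2$ and sum over $\alpha$. ∎

Lemma 2 shows that the Néel field varies slowly. Let $r\le\ell$ and $|d|_\infty\le2\ell$. By Parseval's identity,
$$\operatorname*{avg}_i\langle|\mathbf m_r(i)-\mathbf m_r(i+d)|^2\rangle_\rho\le\frac CN\sum_kS_\rho(k)\min\{1,\ell^2|k|^2\}\min\{1,(r|k|)^{-2}\}.$$
By Eq. (6), the modes $|k|\le1/\ell$ contribute at most $C(\ell^2\epsilon+1/\ell+T)$. A dyadic shell $\kappa/2<|k|\le\kappa$ contributes at most $C(\epsilon/\kappa^2+\kappa+T)\min\{1,(r\kappa)^{-2}\}$. The total is at most $C(\ell^2\epsilon+T\ln2\ell+1/r)$.

Now tile $\Lambda$ by rectangles with sides between $\ell$ and $2\ell$, and let $B(i)$ be the tile containing $i$. The operator $\mathbf m_B$ differs in norm by $O(r/\ell)$ from the average of $\mathbf m_r(j)$ over $j\in B$. Convexity of the square then gives
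$$\operatorname*{avg}_i\langle|\mathbf m_r(i)-\mathbf m_{B(i)}|^2\rangle_\rho\le C\Big[\ell^2\epsilon(\rho)+T\ln2\ell+\frac1r+\frac r\ell\Big].\tag{7}$$
This includes the single tile $B=\Lambda$, with $\ell=L$.

***Selecting the ordering axis***—For a bond $\langle ij\rangle$ and a unit vector $\mathbf u$, let $\Gamma_{ij}(\mathbf u)=(\mathbf u\cdot\boldsymbol\tau_i)(\mathbf u\cdot\boldsymbol\tau_j)$. The anisotropy term of $H_{1+\delta}$ is $-\delta\sum\Gamma_{ij}(\hat{\mathbf z})$. The next lemma, proved in the End Matter, says that the Néel vector is the principal axis of this quadratic form.

**Lemma 3.** *Let $\omega$ be a $(2\mathbb Z)^2$-invariant minimizer. Suppose $\omega(|\mathbf m_r-\mathbf y|^2)\to0$ along a sequence $r\to\infty$, for some vector $\mathbf y\ne0$. Then $\omega(\Gamma_{ij}(\hat{\mathbf y}))>\omega(\Gamma_{ij}(\mathbf u))$ for every bond and every $\mathbf u\ne\pm\hat{\mathbf y}$.*

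Write $\mathbf m^\parallel$ for the $z$ component of $\mathbf m$ if $\delta>0$, and for its projection on the $xy$ plane if $\delta<0$.

**Proposition 4.** *For every $\eta>0$ there is $c>0$ with the following property. Let $H$ be of XXZ type $(\delta,v)$ with $0<|\delta|\le c$ and $v\le c$. Tile $\Lambda$ by $\ell\times\ell$ boxes, with $\ell\ge\delta^{-2}$ even and $T\ln2\ell\le c$. Then every state with $\ell^2\epsilon(\rho)\le c$ satisfies*
$$\operatorname*{avg}_B\langle|\mathbf m_B^\parallel|^2\rangle_\rho\ge m_0^2-\eta .$$

*Proof.* Suppose there is a sequence of counterexamples with $c\to0$. We may assume that $\delta$ has a fixed sign.

*Measurement.* In every box, measure $\ell m_B^x$, then $\ell m_B^y$, then $\ell m_B^z$, each with $\sigma^2=\ell$. Let $\ell\mathbf y_B$ be the vector of outcomes. By Lemma 1, the mean free energy rises by at most $C$ per box.

Averaged over its outcomes, each measurement rotates every spin by a random angle of root mean square $O(\ell^{-3/2})$. This changes local expectations, and the left side of Eq. (7), by $o(1)$. It also disturbs the previously measured components by $o(1)$. Hence
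$$\mathbb E\langle|\mathbf m_B-\mathbf y_B|^2\rangle_{\rho_y}\to0 .\tag{8}$$

*Rotation.* Fix a unit vector $\mathbf u$ and a continuous $g:\mathbb R^3\to[0,1]$. With probability $g(\mathbf y_B)$, apply to all spins of $B$ a rotation taking $\mathbf u$ to $\hat{\mathbf z}$.

This preserves the entropy and all SU(2)-invariant terms inside the boxes. Terms crossing box boundaries change by at most $C\ell$ per box. No rotated state has free energy below $\min F$, so
$$\operatorname{sgn}(\delta)\,\operatorname*{avg}_{\langle ij\rangle}\mathbb E\Big[g(\mathbf y_{B(i)})\langle\Gamma_{ij}(\mathbf u)-\Gamma_{ij}(\hat{\mathbf z})\rangle_{\rho_y}\Big]\le\frac{C(\epsilon+1/\ell)}{|\delta|}\to0 .\tag{9}$$

*Limit.* Choose a site $i$ uniformly from $(2\mathbb Z)^2\cap\Lambda$. Record $\mathbf y=\mathbf y_{B(i)}$ together with the conditional state $\rho_y$ translated by $-i$. Along a subsequence, this joint classical–quantum state converges weakly. The limit is a probability measure $\pi(d\mathbf y)$ together with states $\omega_{\mathbf y}$ on $\mathbb Z^2$. These states are $(2\mathbb Z)^2$-invariant because $\ell\to\infty$.

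Since $\delta,v,T,\epsilon\to0$, their mean $H_1$ energy per site is $e_0$. No periodic state has lower energy, so almost every $\omega_{\mathbf y}$ is a minimizer. Equations (7) and (8) give
$$\int\pi(d\mathbf y)\,\omega_{\mathbf y}(|\mathbf m_r-\mathbf y|^2)\le C/r .$$
Thus, for almost every $\mathbf y$, the integrand tends to zero along $r=2^n$. Applying Eq. (3) to the translation average of $\omega_{\mathbf y}$ gives $|\mathbf y|\ge m_0$. Lemma 3 therefore applies.

Let $q_{\mathbf y}(\mathbf u)$ be the bond average of $\omega_{\mathbf y}(\Gamma_{ij}(\mathbf u))$. Equation (9) holds for all $g$ and $\mathbf u$. So for almost every $\mathbf y$, the vector $\hat{\mathbf z}$ maximizes $q_{\mathbf y}$ if $\delta>0$ and minimizes it if $\delta<0$.

By Lemma 3, $\hat{\mathbf y}$ spans the top eigenspace of $q_{\mathbf y}$. Hence $\mathbf y\parallel\hat{\mathbf z}$ in the first case and $\mathbf y\perp\hat{\mathbf z}$ in the second. By Eq. (8), $\operatorname{avg}_B\langle|\mathbf m_B^\parallel|^2\rangle_\rho\to\int|\mathbf y|^2d\pi\ge m_0^2$, a contradiction. ∎

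***Easy-axis order at positive temperature***—Let $\delta>0$ and $T>0$, and let $\langle\cdot\rangle$ be the Gibbs state. Fix $0<\eta<m_0^2/4$. Throughout this section, $\delta$, $v$ and $T\ln(1/\delta)$ are sufficiently small, depending only on $\eta$.

Let $\ell$ be the least power of two above $\max(\delta^{-2},T^{-2})$, so that $T\ln2\ell$ is also small. Let $L$ be a multiple of $4\ell$. The operators $s_B=m_B^z$ commute, so we treat them as random variables.

Call a pair $D=(B,B')$ of adjacent boxes a *domino*, and set
$$W_D=s_Bs_{B'}-A(s_B-s_{B'})^2,\qquad A=\eta^{-2}.$$
The domino is *bad* if $W_D<m_0^2-3\eta$, and *good* otherwise. On a good domino, $s_B$ and $s_{B'}$ have the same sign and $|s_B-s_{B'}|\le\eta/2$. Both therefore have square at least $m_0^2-4\eta$.

The dominoes split into four tilings of $\Lambda$. Fix one of them, with $n=N/2\ell^2$ dominoes, and define
$$G=t\sum_D(m_0^2-3\eta-W_D),\qquad t=T^{-1/2}.$$
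The probability that all $n$ dominoes are bad is at most $\langle e^G\rangle$. Flipping one spin changes $G$ by at most $CAt/\ell^2$. This implies (End Matter)
$$\ln\langle e^G\rangle\le\operatorname{Tr}\rho_GG+CA^2\beta t^2n/\ell^2,\qquad\rho_G\propto e^{-\beta H+G}.\tag{10}$$

The state $\rho_G$ minimizes $F(\rho)-T\operatorname{Tr}\rho G$. Hence $N\epsilon(\rho_G)\le2T\|G\|$, which gives $\ell^2\epsilon(\rho_G)\le CA\sqrt T$. So Proposition 4 applies to $\rho_G$.

Next apply Eq. (7) with $r=\lceil\sqrt\ell\,\rceil$, once to the boxes and once to the dominoes. This shows that $(A+\frac12)\operatorname{avg}_D\langle(s_B-s_{B'})^2\rangle_{\rho_G}\le\eta$. Since
$$W_D=\tfrac12(s_B^2+s_{B'}^2)-(A+\tfrac12)(s_B-s_{B'})^2,$$
we get $\operatorname{avg}_D\langle W_D\rangle_{\rho_G}\ge m_0^2-2\eta$, that is, $\operatorname{Tr}\rho_GG\le-\eta tn$. Equation (10) now gives
$$\operatorname{Prob}(\text{all }n\text{ dominoes are bad})\le p^n,\qquad p=\exp(-\eta T^{-1/2}+CA^2T^2).\tag{11}$$

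The Gibbs state is reflection positive, and $\Theta$ maps $s_B$ to $s_{\bar B}$. The chessboard estimate [3,8] thus bounds by $p^k$ the probability that $k$ specified dominoes of one tiling are bad. Any $k$ dominoes include at least $k/4$ from one tiling, so they are all bad with probability at most $p^{k/4}$.

Regard the boxes as vertices and the dominoes as edges. If two boxes are not joined by good edges, a dual circuit of bad edges either surrounds one of them or winds around the torus. For small $p$, this has probability at most
$$2\sum_{k\ge4}k3^kp^{k/4}+4(L/\ell)^2\sum_{k\ge L/\ell}3^kp^{k/4}\le Cp+o(1)\qquad(L\to\infty).$$
Two distinct boxes joined by good edges satisfy $s_Bs_{B'}\ge m_0^2-4\eta$. Averaging over all pairs of boxes gives
$$\liminf_{L\to\infty}\langle(m_\Lambda^z)^2\rangle\ge m_0^2-4\eta-Cp .\tag{12}$$

***Results***—At $T=0$, $\langle\cdot\rangle$ below denotes any ground state. Recall that $m_0^2=2.28\times10^{-3}$.

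**Theorem 1.** *For every $\eta>0$ there is $c>0$ such that*
$$\langle|\mathbf m_\Lambda|^2\rangle\ge m_0^2-\eta$$
*for every admissible $H$ with $\|V_\square\|\le c$, every even $L\ge1/c$ and every $0\le T\le c/\ln L$.*

*Proof.* Take any sequence with $c\to0$. Every weak limit $\omega$ of the translation-averaged equilibrium states is a minimizer. Also,
$$\operatorname*{avg}_i\langle|\mathbf m_r(i)|^2\rangle=\langle|\mathbf m_\Lambda|^2\rangle+\operatorname*{avg}_i\langle|\mathbf m_r(i)-\mathbf m_\Lambda|^2\rangle .$$
Apply Eq. (3) on the left, and Eq. (7) with $\ell=L$ and $\epsilon=0$ on the right. This gives $\liminf\langle|\mathbf m_\Lambda|^2\rangle\ge m_0^2-C/r$ for every $r$. ∎

In particular, the spin-1/2 $J_1$–$J_2$ and $J$–$Q$ models have Néel-ordered ground states for all small $|J_2|$ and small $J_Q\ge0$. At low temperature, order persists on tori of side up to $e^{c/T}$.

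**Theorem 2.** *For every $\eta>0$ there is $c>0$ such that the following holds for every $H$ of XXZ type $(\Delta-1,v)$ with $v\le c$, as $L\to\infty$ through powers of two.*

*(a) If $1<\Delta\le1+c$ and $0\le T\le c/\ln[1/(\Delta-1)]$, then $\liminf\langle(m_\Lambda^z)^2\rangle\ge m_0^2-\eta$.*

*(b) If $1-c\le\Delta<1$ and $T=0$, then $\liminf\langle(m_\Lambda^x)^2+(m_\Lambda^y)^2\rangle\ge m_0^2-\eta$.*

*Proof.* For $T>0$, use Eq. (12) with a smaller $\eta$, noting that $p\to0$ as $T\to0$. For $T=0$, apply Proposition 4 with $\ell$ the least power of two above $(\Delta-1)^{-2}$. Equation (7), used for the boxes and for $\Lambda$ with $r=\lceil\sqrt\ell\,\rceil$, gives $\operatorname{avg}_B\langle|\mathbf m_B-\mathbf m_\Lambda|^2\rangle\le C\ell^{-1/2}$. ∎

Part (a) implies a spontaneous staggered magnetization at positive temperature [11]. The allowed frustration does not shrink as $\Delta\to1$. The temperature scale is optimal, since for $0<\Delta-1\le\frac12$ and every $T>0$,
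$$\limsup_{L\to\infty}\langle(m_\Lambda^z)^2\rangle\le C\big(T\ln[1/(\Delta-1)]\big)^{-1/2}.\tag{13}$$

The constant $c$ comes from compactness and is not explicit, and we do not obtain order on the whole line $\Delta\ge0$. The value $m_0^2$ is inherited from Refs. [6,7]. It is three times their single-component bound because it collects all three components. Any improvement of Eq. (3) carries over to both theorems.

## End Matter

***Reflection positivity***—For the model (2), consider the two-spin terms of $H-\frac12H_1$ that cross a mirror. For component $\alpha$ they equal $-\sum_{a,b}M^\alpha_{ab}S_a^\alpha\Theta(S_b^\alpha)$, where $a,b$ run along the column next to the mirror. The eigenvalues of $M^\alpha$ are $J^\alpha-\frac12+2J_2\cos k$, with $J^\alpha=1,1,\Delta$. They are nonnegative in the stated range.

A plaquette cut by the mirror contributes two four-spin terms. One is $-J_QP_{12}\Theta(P_{12})$. The other is $-J_Q$ times a product of two commuting factors $\frac14+\sum_\alpha S^\alpha\Theta(S^\alpha)$. Both have the form required in Eq. (1), as noted in Ref. [10].

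For Eq. (4), write the $\alpha$ component of $\frac12H_1$ as $\frac14\sum_{\langle ij\rangle}(\tau_i^\alpha-\tau_j^\alpha)^2$ plus a constant. Replace $\tau^\alpha$ by $\tau^\alpha-h$ in this term only. All other terms are reflection positive and independent of $h$. Gaussian domination [2,3] then gives
$$\operatorname{Tr}e^{-\beta[H-\frac12(\tau^\alpha,Kh)+\frac14(h,Kh)]}\le\operatorname{Tr}e^{-\beta H}.$$
Set $f=Kh/2$ and use the Gibbs variational principle. The case $T=0$ follows by taking the limit.

***The cost of a measurement***—We prove Lemma 1. In a joint eigenbasis of the $\phi_a$, the map $\rho\mapsto\int M_y\rho M_y\,dy$ multiplies matrix elements by $\exp[-\sum_a(\phi_a-\phi_a')^2/8\sigma_a^2]$. This factor is the characteristic function of the $\xi_a$, which proves the first claim.

Write $\sum_a\xi_a\phi_a=\sum_i\theta_i\tau_i^\alpha$, and expand each plaquette term of $H$ to first order in $\theta$. The linear term has zero mean, and the remainder has norm at most $C\sum_{i\in\square}\theta_i^2$. The energy therefore changes by at most $C\,\mathbb E\sum_i\theta_i^2\le C\sum_a\sigma_a^{-2}$.

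For the entropy, purify $\rho$ with a reference system $R$. The conditional joint states are pure, so $\mathcal S(\rho)-\mathbb E\mathcal S(\rho_y)$ equals the mutual information $I(y{:}R)$. The joint state of $y$ and $R$ is unchanged if we measure $\phi$ sharply and then add the noise. By data processing and the Gaussian maximum-entropy bound,
$$I(y{:}R)\le I(y{:}\phi)\le\tfrac12\sum_a\ln\big(1+\langle\phi_a^2\rangle_\rho/\sigma_a^2\big).\qquad∎$$

***The principal axis***—We prove Lemma 3 by an infinite-volume form of the Perron–Frobenius argument behind the Marshall sign rule [12].

Rotate the spins so that $\mathbf y=m\hat{\mathbf x}$ with $m>0$ and $\mathbf u=(\cos\varphi,\sin\varphi,0)$. Put $b_i=\tau_i^x-i\tau_i^y$ and $n_i=b_i^\dagger b_i=Z_i+\frac12$. On a bond,
$$\Gamma_{ij}(\mathbf u)=\tfrac14\big(b_i^\dagger b_j+e^{2i\varphi}b_ib_j+\text{h.c.}\big).$$
It therefore suffices to show that $\omega(b_ib_j)>0$.

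Let $U_{ij}$ exchange the hard-core boson modes $i$ and $j$. On a bond $e=\langle ij\rangle$,
$$\mathbf S_i\cdot\mathbf S_j=\tfrac14+2Z_iZ_j-\tfrac12U_e .$$
Let $\Omega$ be the GNS vector of $\omega$, and let $\mu$ be the law of the occupation numbers. Borel functions of the occupation numbers act on the GNS space by the spectral theorem.

*Step 1: $\mu$ solves a classical variational problem.* For a measure $\nu$, let $\nu^e$ be its image under the exchange on $e$, and put $\mathcal K_e(\nu)=\int\sqrt{d\nu\,d\nu^e}$. The affinity $\int\sqrt{d\nu\,d\nu'}$ is superadditive in $(\nu,\nu')$. It does not decrease when the same Markov kernel is applied to both measures. For $(2\mathbb Z)^2$-invariant $\nu$, define
$$\mathcal E(\nu)=\operatorname*{avg}_e\big[\tfrac14+2\nu(Z_iZ_j)-\tfrac12\mathcal K_e(\nu)\big].$$
The square root of the marginal of $\nu$ in a large box is a trial vector with $\langle U_e\rangle\ge\mathcal K_e(\nu)$. Hence $\mathcal E(\nu)\ge e_0/2$.

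By Cauchy–Schwarz, the complex measure $E\mapsto\langle\Omega,1_EU_e\Omega\rangle$ is dominated by $\sqrt{d\mu\,d\mu^e}$. So $\omega(U_e)\le\mathcal K_e(\mu)$, and the energy per bond of $\omega$ is at least $\mathcal E(\mu)$. Since $\omega$ is a minimizer, all these inequalities are equalities. Thus $\mu$ minimizes $\mathcal E$, and
$$\langle\Omega,1_EU_e\Omega\rangle=\int_E\sqrt{d\mu\,d\mu^e}.\tag{A1}$$

*Step 2: exchanges act as nonnegative functions.* The $(2\mathbb Z)^2$-translates of a bond $e$ are disjoint. Exchange each of them independently with probability $t$, and call the resulting measure $\mu_t$. The terms $\nu(Z_iZ_j)$ change by $O(t)$.

A bond $e'$ that is not a translate of $e$ touches at most two of the translates, and the remaining exchanges commute with its own. Hence $\mathcal K_{e'}(\mu_t)\ge(1-t)^2\mathcal K_{e'}(\mu)$.

For $e$ itself, let $w,w'$ be the densities of $\mu,\mu^e$ with respect to $\mu+\mu^e$. Then
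$$\mathcal K_e(\mu_t)\ge\int\sqrt{ww'+t(1-t)(w-w')^2}\;d(\mu+\mu^e)\ge\mathcal K_e(\mu)+\sqrt{t(1-t)}\;\mu^e(w=0).$$
If $\mu^e(w=0)>0$, this gain of order $\sqrt t$ exceeds the losses of order $t$, contradicting minimality. So $\mu^e\ll\mu$.

Put $g_e=\sqrt{d\mu^e/d\mu}$. Equation (A1) gives $\langle g_e\Omega,U_e\Omega\rangle=1$, and both vectors have unit norm. Thus $U_e\Omega=g_e\Omega$. Composing nearest-neighbor exchanges gives $U_{ij}\Omega=g_{ij}\Omega$ with $g_{ij}\ge0$, for all $i\ne j$.

*Step 3: so do $b_i$ and $b_i^\dagger$.* We have $b_j=U_{ij}b_iU_{ij}$, and $U_{ij}$ is the identity when both sites are empty. Therefore
$$(1-n_i)b_j\Omega=(1-n_i)(1-n_j)\,b_i\,g_{ij}\Omega=h_{ij}\,b_i\Omega ,$$
where $h_{ij}\ge0$ is $(1-n_j)$ times $g_{ij}$ evaluated at $n_i=1$. For $j=i$ the same relation holds with $h_{ii}=1$.

Average over $j$ in the $r\times r$ box. By hypothesis, the left side tends to $m(1-n_i)\Omega$. Nonnegative functions form a closed cone in $L^2$, so $(1-n_i)\Omega=h\,b_i\Omega$ for some $h\ge0$. Exchanging particles and holes gives $n_i\Omega=h'b_i^\dagger\Omega$ for some $h'\ge0$.

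Let $\mu_0$ be the restriction of $\mu$ to $n_i=0$. Let $\mu_1$ be its restriction to $n_i=1$, with site $i$ then emptied. The first identity says $\mu_0=h^2\mu_1$, and the second says $\mu_1\ll\mu_0$. The two measures are thus equivalent. In particular, every local occupation pattern has positive probability.

It follows that $b_i\Omega=a_i\Omega$ for a function $a_i\ge0$ that is almost surely positive on $n_i=0$. Likewise $b_i^\dagger\Omega=a_i'\Omega$, with $a_i'\ge0$ almost surely positive on $n_i=1$. Hence
$$\omega(b_ib_j)=\int a_i'a_j\,d\mu>0.\qquad∎$$

***Spreading the tilt in imaginary time***—We prove Eq. (10). The operator $e^{sG}e^{-s\beta H}$ solves a linear differential equation in $s$ with generator $\mathcal L(s)=G-\beta e^{sG}He^{-sG}$.

Apply the Trotter formula on $0\le s\le1$, splitting each step into its Hermitian and anti-Hermitian parts. The latter give unitary factors. Hölder's inequality for traces then yields
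$$\ln\operatorname{Tr}(e^Ge^{-\beta H})\le\int_0^1ds\,\ln\operatorname{Tr}e^{\operatorname{Re}\mathcal L(s)},$$
where $\operatorname{Re}$ denotes the Hermitian part.

In the $Z$ basis, the Hermitian part of $e^{sG}He^{-sG}$ is $H$ with each matrix element multiplied by $\cosh s(G-G')$. Here $G$ and $G'$ are the values in the two configurations. For a plaquette term, $|G-G'|\le CAt/\ell^2\le1$. This Hermitian part therefore differs from $H$ by at most $CN(At/\ell^2)^2$ in norm, which gives the error term in Eq. (10).

Finally, $\theta\mapsto\ln\operatorname{Tr}e^{-\beta H+\theta G}$ is convex. Its increase over $[0,1]$ is at most its derivative at $\theta=1$, which is $\operatorname{Tr}\rho_GG$. ∎

***Optimality of the logarithm***—Equation (13) follows from the Mermin–Wagner argument [1], with $\delta=\Delta-1$ as an infrared cutoff. Put $\mathcal A_k=\hat\tau_k^xm_\Lambda^z$ and $\mathcal C_k=N^{-1/2}\sum_je^{-ik\cdot j}Y_j$. Then
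$$|\langle[\mathcal C_k,\mathcal A_k]\rangle|=\big|\langle(m_\Lambda^z)^2\rangle-\langle\hat\tau_k^x\hat\tau_{-k}^x\rangle/N\big|,\qquad\langle[[\mathcal C_k,H],\mathcal C_k^\dagger]\rangle\le C(|k|^2+\delta),$$
and $\sum_k\langle\{\mathcal A_k,\mathcal A_k^\dagger\}\rangle\le N/8$.

Sum Bogoliubov's inequality over $k$ and divide by $N$. The terms $\langle\hat\tau_k^x\hat\tau_{-k}^x\rangle/N$ drop out as $L\to\infty$, because they sum to $1/4$. What remains is
$$\limsup_{L\to\infty}\langle(m_\Lambda^z)^2\rangle^2\int\frac{d^2k}{|k|^2+\delta}\le C\beta ,$$
which gives Eq. (13). ∎
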